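# Exact exponents for energy relaxation in electron glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the law of energy relaxation of strongly localized electrons from the many-particle master equation, at low temperatures and before the Mott time. We consider systems with no interactions and systems with weak short-range or Coulomb interactions. When the initial density varies on a large scale, the local Fermi level collapses like a sandpile whose critical slope decreases with time. For a random initial density in three dimensions, we prove with matching upper and lower bounds that the excess energy in this limit decays as $(\ln t)^{-24/5}$. In a finite sample it crosses over to $(\ln t)^{-8}$. These exponents depend on no parameter of the model. We finally show, without taking a scaling limit, that a non-interacting system quenched to zero temperature relaxes more slowly than any power of time.

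## I. Introduction

Transition rates between localized states decrease exponentially with distance, so an excited electron glass releases its energy over many decades of time. Pérez-Garrido, Ortuño, Díaz-Sánchez and Cuevas [1] computed this process for samples of a few hundred sites. They fitted the excess energy to $t^{-\alpha}$ with $\alpha\approx0.15$, and left unexplained why $\alpha$ is insensitive to the parameters of the model. Amir, Oreg and Imry [2] later linearized mean-field rate equations about a metastable state and obtained an approximately logarithmic decay. A single electron hopping downward in energy is also known to relax on a logarithmic time scale [3]. Experiments indicate that slow relaxation survives the screening of the long-range interaction [4]. To our knowledge, the many-electron decay law far from equilibrium has not been derived, even without interactions.

Here we show that the decay is collective. Charge moves only where the gradient of the local Fermi level exceeds a threshold, and the energy is stored in the density fluctuations that this threshold pins.

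Several ingredients have precedents. The order of magnitude of the threshold is that of Shklovskii's law for hopping in strong fields [5]. Initial density fluctuations also control two-species annihilation [6]. Our limiting equation is a sweeping process [7] known from the theory of sandpiles [8], and Evans and Rezakhanlou [9] obtained a related equation from a lattice model of falling cubes. Our contributions are to derive this equation from hopping dynamics and to find its sharp decay exponent for random data in up to three dimensions.

Section II describes the model and states the results. In Sections III and IV we obtain the critical slope and the evolution of the Fermi level. Section V treats the temporal dependence of the energy, and Section VI the longest times. Section VII deals with uncorrelated initial occupations.

## II. Model and scaling limit

The sites form a Poisson process of unit density on a torus of side $L$, in dimension $d\le3$. Unlike Ref. [1], we impose no minimum separation. The energy is

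$$E=\sum_i\epsilon_in_i+H_{\rm int},\qquad n_i\in\{0,1\},$$

with $\epsilon_i$ independent and uniform on $[-\frac12,\frac12]$. An electron hops to an empty site at distance $r$ at the rate

$$e^{-2r/a}\min\{1,e^{-\Delta E/T}\},\tag{1}$$

where $a$ is the localization radius and time is measured in units of the inverse phonon frequency. We allow $T=0$ and include only one-electron hops. The excess energy density is $e(t)=[E(t)-E_{\rm eq}]/L^d$, where $E_{\rm eq}$ is the equilibrium energy at the same electron number.

Let $b$ be the scale on which the initial density varies, and put $L=Mb$ with $M$ an integer. In units of $b$, the positions $x_i$ lie on a torus of side $M$. We assume that, as $b\to\infty$,

$$b^{-d}\sum_i\left(n_i(0)-\tfrac12\right)\delta_{x_i}\to u_0(x)\,dx$$

weakly in probability, with $|u_0|\le\frac12$. The initial distribution of the electrons in energy is arbitrary. We define

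$$R=\frac a2\ln t,\qquad \sigma=\frac{\lambda b}{R^{d+1}},\tag{2}$$

where $\lambda$ is a geometrical constant given in Section III. We write $t_\sigma$ for the time corresponding to $\sigma$.

We let $b\to\infty$ at fixed $a$, $M$ and $\sigma$, under two conditions.

1. $TR^{d+1}\to0$. This says that $\ln t$ is small compared with Mott's exponent $(T_0/T)^{1/(d+1)}$.
2. With probability tending to one, $|H_{\rm int}|=o(b^d)$ and hops of length at most $2R$ change $H_{\rm int}$ by $o(R^{-d})$, uniformly over configurations.

The second condition is one of weak coupling. In $d=3$ it holds for the pair potential $U\min(1,r^{-4})$ if $UR^3\ln R\to0$, and for $U\min(1,r^{-1})$ if $Ub^2\ln b\to0$. Both claims follow because, with high probability, every unit cube contains $O(\ln b)$ sites.

Let $K_\sigma$ be the set of $\sigma$-Lipschitz functions on the torus of side $M$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm, and a dot for the derivative with respect to $s=-\ln\sigma$. The letters $c$ and $C$ denote positive constants. We prove four statements.

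**(A)** There is a unique $u(\sigma)\in K_\sigma$, locally Lipschitz in $s$ with values in $L^2$, that tends to $u_0$ in $L^2$ as $\sigma\to\infty$ and satisfies, for almost every $s$,

$$(\dot u,u-v)\le0\qquad\text{for all }v\in K_\sigma.\tag{3}$$

The excess energy converges in probability:

$$e(t_\sigma)\to\mathcal E(\sigma)=\frac{\|u(\sigma)-\bar u\|^2}{2M^d},\tag{4}$$

where $\bar u$ is the spatial mean of $u_0$.

**(B)** Let $u_0$ take independent values $\xi_k$ on the $M^d$ unit cubes, which we call grains, with probability density $2\cos^2\pi\xi$ on $[-\frac12,\frac12]$. For all $\sigma>0$ and $M\ge M_0$, the average over the $\xi_k$ satisfies

$$c\le\frac{\langle\mathcal E(\sigma)\rangle}{\min\{1,\ \sigma^{2d/(d+2)},\ M^2\sigma^2\}}\le C.\tag{5}$$

Here $c$, $C$ and $M_0$ depend only on $d$. In three dimensions this reads

$$\langle\mathcal E\rangle\asymp\min\left\{1,\ \frac{b^{6/5}}{(a\ln t)^{24/5}},\ \frac{L^2}{(a\ln t)^8}\right\}.\tag{6}$$

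**(C)** For every nonconstant $u_0$, the ratio $\mathcal E(\sigma)/(M\sigma)^2$ increases to a limit in $(0,1/8\pi^2]$ as $\sigma\downarrow0$.

**(D)** Let $H_{\rm int}=0$, and let half of the sites be occupied initially, chosen at random independently of their energies. For all $t\ge t_0(a,d)$ such that $2T\ln t\le R^{-d}$,

$$\liminf_{L\to\infty}\langle e(t)\rangle\ge cR^{-2d}.\tag{7}$$

## III. Critical slope

We first ask how much energy an electron must lose to travel a given distance by hops no longer than $r$. In this section we measure lengths in units of $r$ and energies in units of $r^{-d}$, and extend the band to the whole real line. The sites $(x,z)$ then form a Poisson process of unit intensity in position and energy.

An *$\eta$-chain* is a sequence of sites with $|x_{k+1}-x_k|\le1$ and $z_{k+1}\le z_k+\eta$. In infinite space, add a site at $(0,0)$. Let $S(h)$ be the union of the unit balls around the sites with $z\ge-h$ that it reaches by $0$-chains. With the depth $h$ as time, this is Deijfen's continuum growth model. Her shape theorem [10] gives a constant $\lambda\in(0,\infty)$ such that, almost surely, for every $\theta>0$ and all large $h$,

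$$\{|x|\le(1-\theta)h/\lambda\}\subset S(h)\subset\{|x|\le(1+\theta)h/\lambda\}.\tag{8}$$

We need a uniform version that tolerates small energy shifts. For every $\theta>0$ there is an $\eta>0$ with the following property. On a torus of side $m\to\infty$, with probability tending to one, all pairs of sites $(x,z)$, $(y,z')$ with $|z|,|z'|\le m^2$ satisfy:

(a) If an $\eta$-chain leads from the first to the second, then $z-z'\ge\lambda|x-y|-\theta m$.

(b) If $z-z'\ge\lambda|x-y|+\theta m$, then a $(-\eta)$-chain leads from the first to the second.

It suffices to prove both with $C\theta$ in place of $\theta$.

For (a) we use a block argument of the kind standard in first-passage percolation [11]. Tile position–energy space with cells of side between $\theta l$ and $2\theta l$. Around each cell center draw a cylinder of radius $l$ and half-height $\lambda l$. Call a cell good if every $\eta$-chain that starts in it and leaves the cylinder has its first outside site at least $(1-C\theta)\lambda l$ below the center.

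For $\eta=0$, a cell is good with probability tending to one as $l\to\infty$. Indeed, by the first inclusion in (8), a point at height $C\theta l$ above the center reaches all sites of the cell. The second inclusion then limits how far their chains can spread. At fixed $l$, goodness depends on finitely many sites, and the allowed steps among them are unchanged for small enough $\eta$. Choosing first $l$ and then $\eta$, we can therefore make the probability $p$ of a bad cell as small as we wish.

Given a chain, record its initial cell, then the cell in which it first leaves the corresponding cylinder, and so on. Erasing loops leaves a path of $k$ steps through distinct cells. Each step moves horizontally by at most $(1+C\theta)l$ and rises by at most $Cl$. A step from a good cell descends by at least $(1-C\theta)\lambda l$. Hence the total descent is at least $(1-C\theta)\lambda lk$, unless $\theta k$ or more cells are bad.

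A path with total descent below $\lambda lk$ has total vertical variation at most $Clk$. There are at most $C_\theta^k$ such paths from a given cell. The cells have a finite range of dependence, so each path contains $\theta k$ bad cells with probability at most $2^kp^{\theta k/C_\theta}$. For small $p$, the product of these two bounds is below $e^{-k}$. There are only polynomially many starting cells, so with high probability the descent estimate holds for all paths with $k\ge\sqrt m$. Shorter paths and the two ends contribute $O(l\sqrt m)$. Since $|x-y|\le Cm$, this proves (a).

For (b), start from a site and choose a target point at distance $l$. Let $Y$ be the least descent with which a $(-\eta)$-chain gets within unit distance of the target, while staying within distance $3l$ of its start. For $\eta=0$, Eq. (8) gives $Y\le(1+\theta)\lambda l$ with probability tending to one.

We may also step through balls of radius $1/4$ spaced at most $1/2$ apart along the segment. This bounds $Y$ by a sum of at most $2l+1$ independent variables, each equal to $\eta$ plus an exponential variable of fixed mean. Thus $Y$ has exponential moments and $Y/l$ is uniformly integrable. For large $l$, and then for small $\eta$ by dominated convergence, we obtain $\langle Y\rangle\le(1+2\theta)\lambda l$.

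Now concatenate such legs, each aimed at $y$. They use disjoint energy layers, so their descents are independent and identically distributed by the strong Markov property and isotropy. Each leg reduces the distance to $y$ by at least $l-1$. Once the distance is below $l$, finish with the small balls. By Chernoff's bound, we arrive within unit distance of $y$ after a descent of at most $\lambda|x-y|+C\theta m$, except with probability $e^{-cm}$. One more step reaches $(y,z')$. Summing over pairs of sites with the Mecke formula proves (b).

## IV. Evolution of the local Fermi level

We now prove (A). Fix $\sigma$ and a small $\theta$, and write $t=t_\sigma$. We apply Section III with $r=(1\pm\theta)R$. Since $m=L/r\asymp R^d$, the error $\theta m$ corresponds to an energy $O(\theta)$. The slope $\lambda$ becomes $\sigma(1+O(\theta))$ in units of $b$. Put $\Delta=\eta(2R)^{-d}$. The number of sites $N$ is polynomial in $\ln t$, and $\Delta/T\gg\ln t$.

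*Hops that do not occur.* The total rate of hops longer than $(1+\theta)R$ is at most $N^2t^{-1-\theta}$. The total rate of shorter hops that raise the site energy by more than $\Delta$ is at most $N^2e^{-\Delta/2T}$. With high probability neither kind occurs before time $t$, so every electron follows an $\eta$-chain. We apply (a) and let $\theta\to0$ slowly. If an electron moves from $(x,\epsilon)$ to $(x',\epsilon')$ between any two instants before $t_\sigma$, then

$$\epsilon-\epsilon'\ge\sigma|x-x'|-o(1).\tag{9}$$

*Hops that have been completed.* Fix the disorder and the initial configuration, and let $p_I$ be the probability of configuration $I$. The free energy $F=\sum_Ip_I(E_I+T\ln p_I)$ satisfies

$$-\frac{dF}{dt}=T\sum_{\{I,J\}}(j_{IJ}-j_{JI})\ln\frac{j_{IJ}}{j_{JI}},$$

where $j_{IJ}$ is the probability flux from $I$ to $J$. Every term is nonnegative. Since $F$ varies over a range $O(b^d)$, there is a time $t'_\sigma\in[t/2,t]$ at which $-dF/dt\le Cb^d/t$.

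Consider two sites at distance at most $(1-\theta)R$, with $\epsilon_i-\epsilon_j\ge\Delta$. Their downward hopping rate is $\gamma\ge t^{\theta-1}$. Let $P$ be the probability that $i$ is occupied and $j$ is empty at time $t'_\sigma$. The total downward flux is $\gamma P$, and the upward flux is at most $\gamma e^{-\Delta/2T}$. If $P\ge2e^{-\Delta/4T}$, the log-sum inequality shows that this pair contributes at least $\gamma P\Delta/8$ to $-dF/dt$. At $T=0$ the same bound follows directly from the energy released. Therefore

$$P\le2e^{-\Delta/4T}+Cb^dt^{-\theta}/\Delta=o(N^{-2}).$$

With high probability, no such pair has its upper site occupied and its lower site empty. By (b), at time $t'_\sigma$ every site lying more than $o(1)$ below the graph of

$$u_b(\sigma,x)=\max\left\{-\tfrac12,\ \max_{j\ \rm occupied}\left[\epsilon_j-\sigma|x-x_j|\right]\right\}$$

is occupied. Every site above the graph is empty by definition. The function $u_b\in K_\sigma$ is thus a local Fermi level.

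*Passage to the limit.* Every sequence $b\to\infty$ has a subsequence along which, almost surely, these estimates hold for all rational $\sigma$ and the empirical measures of the sites and initial electrons converge. Fix such a realization. By the Arzelà–Ascoli theorem, along a further subsequence $u_b(\sigma)\to u(\sigma)$ uniformly for each rational $\sigma$, with $|u|\le\frac12$. For continuous $f$,

$$b^{-d}\sum_in_i(t'_\sigma)f(x_i,\epsilon_i)\to\int dx\int_{-1/2}^{u(\sigma,x)}f(x,\epsilon)\,d\epsilon.\tag{10}$$

Take $\sigma_1<\sigma_2$, $v\in K_{\sigma_1}$ and $f=\epsilon-v(x)$. By (9), no electron increases its value of $f$ by more than $o(1)$ before $t_{\sigma_1}$. The right side of (10) equals $\frac12\|u-v\|^2$ plus a constant. Hence

$$\|u(\sigma_1)-v\|\le\|u(\sigma_2)-v\|.\tag{11}$$

The choice $v=(\sigma_1/\sigma_2)u(\sigma_2)$ gives

$$\|u(\sigma_1)-u(\sigma_2)\|\le2(1-\sigma_1/\sigma_2)\|u(\sigma_2)\|.$$

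So $u$ extends to all $\sigma$ as a Lipschitz function of $s$, with

$$\|\dot u\|\le2\|u\|.\tag{12}$$

Letting $\sigma_2\downarrow\sigma_1$ in (11) gives (3).

By (9), no electron moves farther than $1/\sigma+o(1)$ before $t_\sigma$. Hence $u(\sigma)\to u_0$ weakly as $\sigma\to\infty$. Equation (11) with $v=0$ shows that $\|u(\sigma)\|$ has a limit. With $v=-u(\sigma_1)$ it gives

$$3\|u(\sigma_1)\|^2\le\|u(\sigma_2)\|^2+2\big(u(\sigma_2),u(\sigma_1)\big).$$

Sending first $\sigma_2$ and then $\sigma_1$ to infinity shows that this limit is at most $\|u_0\|$. The convergence to $u_0$ is therefore strong.

If $u$ and $w$ both solve (3), we use each as a test function for the other and add. This yields

$$\|u(\sigma)-w(\sigma)\|\le\|u_0-w_0\|.\tag{13}$$

The solution is thus unique, and the limit does not depend on the subsequences. Taking $v=u\pm1$ in (3) shows that the spatial mean is conserved.

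By (10), the energy density at $t'_\sigma$ tends to $\|u\|^2/2M^d-1/8$. By (9), its value at $t_\sigma$ lies, up to $o(1)$, between its values at $t'_{\sigma_1}$ and $t'_{\sigma_2}$ for any rationals $\sigma_1<\sigma<\sigma_2$. It therefore has the same limit. The equilibrium energy density tends to $\bar u^2/2-1/8$, because $T\to0$ and $H_{\rm int}=o(b^d)$. This proves (A).

## V. Temporal dependence

For the random initial state of (B), define

$$\delta=\min\{1,\sigma^{d/(d+2)}\},\qquad \ell=\delta/\sigma.$$

For $\sigma\le1$, $\ell$ is the length at which a typical density fluctuation $\ell^{-d/2}$ equals the largest sustainable variation $\sigma\ell$. We shall show that $\langle\mathcal E\rangle\asymp\delta^2$ as long as $\ell$ is small compared with $M$.

Apart from its zero mean, we use only two properties of the grain distribution. First, it is strongly log-concave. Any $k$-Lipschitz function of the vector $\xi$ therefore has variance at most $Ck^2$, and exceeds its mean by $y$ with probability at most $e^{-cy^2/k^2}$ [12]. Second, the square root of its density has a derivative of $L^2$ norm $\pi$. By the Hellinger bound, shifting $\xi$ by a vector of length $y$ changes its law by at most $\pi y$ in total variation.

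*Upper bound.* Let $1\le\ell\le M$, and let $Q$ be a cube of $\lceil\ell\rceil^d$ grains. By (13), the average of $u$ over $Q$ is an $\ell^{-d/2}$-Lipschitz function of $\xi$. It has mean zero, by translation invariance and conservation. Inside $Q$, $u$ differs from this average by at most $C\sigma\ell$. Hence $\langle u(x)^2\rangle\le C\delta^2$, a bound that is trivial for $\sigma\ge1$. Poincaré's inequality also gives

$$\mathcal E\le M^2\sigma^2/8\pi^2.\tag{14}$$

Together these prove the upper bound in (5). From (12) and translation invariance we also obtain, for $\ell\le M$,

$$\Big\langle\int_{\rm grain}(u^2+\dot u^2)\Big\rangle\le C\delta^2.\tag{15}$$

*A perturbed initial state.* For the lower bound we must exclude that the collapse at small scales erases the much weaker fluctuations at large scales. We add a small bump to the initial state and show that it survives. Shifting the disorder in this way is a known device for bounding fluctuations from below [13].

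Fix $\sigma_*\le1$ and a large constant $A$. Put $\Lambda=A\ell(\sigma_*)$ and assume $M\ge4\Lambda$. We consider $\sigma\ge\sigma_*$, for which $\rho=\ell/\Lambda\le1/A$. Until $A$ is fixed below, constants do not depend on $A$, $M$ or $\sigma_*$.

With probability tending to one as $A\to\infty$,

$$|u(\sigma,x)|\le\delta\left(\frac{\Lambda+|x|}{\ell}\right)^{1/4}\quad\text{for all }x\text{ and all }\sigma\ge\sigma_*.\tag{16}$$

This is automatic for $\sigma\ge1$. Divide the remaining range of $s$ into unit intervals. On each, cover the torus by cubes $Q$ as above, and consider the supremum over the interval of the absolute average of $u$ on $Q$. This supremum has mean at most $C\delta$ by (15), and Lipschitz constant at most $C\delta$ by (13). So (16) fails on $Q$ during that interval with probability at most $\exp[-c((\Lambda+|x_Q|)/\ell)^{1/2}]$. The sum over cubes and intervals tends to zero as $A\to\infty$.

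Take a smooth $\varphi$ supported in the unit ball, with $\|\varphi\|=1$, and set

$$\psi(x)=h\varphi(x/\Lambda),\qquad h=10^{-2}\Lambda^{-d/2}\le\delta.$$

Let $w_0$ be $u_0$ plus the grain averages of $\psi$. Then $\|w_0-u_0-\psi\|\le C/A$, and the laws of $u_0$ and $w_0$ differ by less than $1/30$ in total variation. Except with probability $1/30+o(1)$ as $A\to\infty$, we therefore have $|w_0|\le\frac12$, and both solutions $u$ and $w$ obey (16). We work on this event.

*A comparison function.* The natural candidate $u+\psi$ violates the slope constraint. However, a graph of slope at most $\sigma$ is a spacelike surface for a Lorentz metric, and a boost tilts it without violating the constraint. We use a slowly varying boost. Put

$$g=\frac{\nabla\psi}{\sigma^2},\qquad\beta=\frac h\delta\rho,\qquad\kappa_0=\frac h\delta\rho^{7/4},$$

$$\omega(x)=(1+|x|/\Lambda)^{-4},\qquad\kappa=C_1\kappa_0\,\omega.$$

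Note that $\beta^2\le\kappa_0\le\beta\le1/A$. For $f\in K_\sigma$ obeying (16), define

$$\mathcal B_\pm f=\pm\psi+(1-\kappa)z,\qquad z(x)=f\big(x\mp z(x)g(x)\big).\tag{17}$$

Since $\sigma|g|\le C\beta$, the implicit equation is a contraction for large $A$. Its solution satisfies $|z-f|\le C\beta|z|$, and $z=f$ outside the ball $|x|\le\Lambda$. Inside the ball, (16) gives

$$|z|\sup|\nabla g|\le C\delta\rho^{-1/4}\frac{h}{\Lambda^2\sigma^2}=C\kappa_0.\tag{18}$$

In particular, $z$ is $2\sigma$-Lipschitz.

We claim that $\mathcal B_\pm f\in K_\sigma$. By symmetry, take the upper sign. Let $\nu$ be the unit vector along $\nabla z$. The Lipschitz bound on $f$ gives, almost everywhere,

$$|\nabla z|\le\sigma\big|\nu-|\nabla z|\,g-z(\nu\cdot\nabla)g\big|.$$

Squaring and using (18), we find $|\nabla z|^2\le\sigma^2-2\nabla z\cdot\nabla\psi+C\kappa_0\sigma^2$. The first-order term cancels when $\psi$ is added, so

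$$|\nabla(z+\psi)|\le\sigma\left(1+C\kappa_0\mathbf 1_{|x|\le\Lambda}\right).$$

Moreover, $|\kappa\nabla\psi|\le C\beta\sigma\kappa$, and (16) gives $|z\nabla\kappa|\le C\rho^{3/4}\sigma\kappa$. Consequently

$$|\nabla\mathcal B_+f|\le\sigma\left(1-\kappa+C\kappa_0\mathbf 1_{|x|\le\Lambda}+CA^{-3/4}\kappa\right).$$

This is at most $\sigma$ if we choose first $C_1$ and then $A$ large enough.

*Survival of the bump.* Let $D=w-\mathcal B_+u$. Take $z$ from (17) with $f=u$, and put $y=x-z(x)g(x)$, so that $z=u(y)$. The map $x\mapsto y$ is a bi-Lipschitz bijection. It has Jacobian $1+O(\beta)$ and is the identity outside the ball.

We compare (17) at two nearby times, using the spatial Lipschitz bound on $u$ and $\dot g=2g$. This shows that $z$ is locally Lipschitz in $s$ with values in $L^2$, and that $|\dot z-\dot u(y)|\le\sigma|g|(|\dot z|+2|z|)$. Since $|\dot\kappa|\le C\kappa$,

$$\frac{d}{ds}\mathcal B_+u=\dot u(y)+O(\beta\omega)\big(|\dot u(y)|+|u(y)|\big).\tag{19}$$

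Next we show that $\mathcal B_-$ nearly inverts $\mathcal B_+$. For $x$ in the ball, let $\zeta=w(y+\zeta g(y))$. The argument of $w$ differs from $x$ by $(\zeta-z)g(y)+z[g(y)-g(x)]$. By (18),

$$|\zeta-w(x)|\le C\beta|\zeta-z|+C\kappa_0|z|.$$

We also have $w(x)-z=D+\psi-\kappa z$ and $|\psi(x)-\psi(y)|\le C\beta^2|z|$. Combining these three relations gives

$$(\mathcal B_-w-u)(y)=D(x)+O(\omega)\big[\beta(|D(x)|+h)+\kappa_0|u(y)|\big].\tag{20}$$

Outside the ball, (20) follows directly from (17).

The variational inequalities (3) for $w$ and $u$ give

$$(\dot w,D)\le0,\qquad(\dot u,\mathcal B_-w-u)\ge0.$$

In the second we change variables from $y$ to $x$ and insert (20). We then use (19), the Cauchy–Schwarz inequality and $h^2\int\omega\le C$. The result is

$$\frac d{ds}\|D\|^2\le C\left[\beta G\,(1+\|D\|)+\kappa_0G^2\right],\qquad G^2=\int\omega\,(u^2+\dot u^2).\tag{21}$$

By (15), $\langle G^2\rangle\le C\delta^2\Lambda^d$. Since $\delta\Lambda^{d/2}\le\rho^{-d/2}$,

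$$\langle\beta G+\kappa_0G^2\rangle\le C\left(\rho+\rho^{7/4-d/2}\right)\le C\rho^{1/4},$$

where we have used $d\le3$. The ratio $\rho$ decreases exponentially as $s\to-\infty$. The integral of this bound over all $s\le-\ln\sigma_*$ is therefore at most $CA^{-1/4}$.

We have $|\mathcal B_+u-u-\psi|\le C\beta\omega|u|$. Hence $D\to w_0-u_0-\psi$ as $s\to-\infty$, and this limit has norm at most $C/A$. Apply Gronwall's inequality to $1+\|D\|^2$, and then Markov's inequality. It follows that $\|D(\sigma_*)\|\to0$ in probability on our event as $A\to\infty$. The mean of $\|\mathcal B_+u-u-\psi\|$ on this event is at most $C/A$, so the same conclusion holds for $\|w-u-\psi\|$ at $\sigma_*$.

Now fix $A$ large. With probability at least $0.9$, the norm of $w-u$ on the ball is at least $\|\psi\|/2=1/200$. One of $u$ and $w$ then has norm at least $1/400$ there. Their laws differ by less than $1/30$, so this happens for $u$ with probability at least $0.4$. Translation invariance gives $\langle\|u\|^2\rangle/M^d\ge c\Lambda^{-d}$. Since $\langle\bar u^2\rangle\le M^{-d}$, there is a constant $M_0$ such that

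$$\langle\mathcal E(\sigma_*)\rangle\ge c\,\sigma_*^{2d/(d+2)}\qquad\text{whenever }\sigma_*\le1\text{ and }M\ge M_0\ell(\sigma_*).\tag{22}$$

## VI. Longest times

Once $\ell$ reaches the size of the sample, the decay is governed by a monotonicity property familiar from homogeneous gradient flows [14]. Put $q=(u-\bar u)/\sigma\in K_1$. Equation (3) becomes

$$(\dot q-q,\ q-v)\le0\qquad\text{for all }v\in K_1.$$

Take for $v$ the value of $q$ at slightly earlier and slightly later times. In the limit this gives $(\dot q-q,\dot q)=0$, so

$$\frac12\frac d{ds}\|q\|^2=\|\dot q\|^2\ge0.\tag{23}$$

Thus $\mathcal E/\sigma^2$ never decreases with time. It is positive at early times if $u_0$ is not constant, and it is bounded by (14). This proves (C).

To finish (B), let $\sigma_M\le1$ solve $M=M_0\ell(\sigma_M)$. Equation (22) gives the lower bound for $\sigma_M\le\sigma\le1$. For $\sigma\ge1$ we use $\mathcal E(\sigma)\ge\mathcal E(1)$. For $\sigma\le\sigma_M$, Eqs. (22) and (23) give

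$$\langle\mathcal E(\sigma)\rangle\ge(\sigma/\sigma_M)^2\langle\mathcal E(\sigma_M)\rangle\ge c\,\sigma^2\ell(\sigma_M)^2=c\,M^2\sigma^2/M_0^2.$$

This completes the proof of (5).

## VII. Uncorrelated initial occupation

We finally prove (D), which involves no scaling limit. Put $\Delta=R^{-d}$. Call a site excited if it is occupied with $\epsilon_i>0$ or empty with $\epsilon_i<0$. As $L\to\infty$ the Fermi level tends to zero, so the energy above the ground state is $\sum_{\rm excited}|\epsilon_i|+o(L^d)$.

To realize the rates (1), give each ordered pair of sites a Poisson clock of rate $e^{-2r/a}$. Attach to each ring an exponential variable $\chi$ of mean one. The hop takes place if the occupations allow it and $\Delta E\le T\chi$.

Fix a site $i$. With a probability that depends only on $d$, no other site within distance $2R$ has $|\epsilon|<2\Delta$. The expected number of rings before time $t$ that involve $i$ and have $r>2R$ or $T\chi>\Delta$ is at most $C_aR^{d-1}/t$. So for large $t$, with probability at least $c$, there is neither such a site nor such a ring.

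This event does not depend on $\epsilon_i$. On it, the entire history up to time $t$ is the same for all $\epsilon_i\in(-\Delta,\Delta)$. The site is therefore excited for one of the two signs of $\epsilon_i$, and contributes at least $c\Delta^2/2$ to the mean energy. The equilibrium excitation energy per site is $O(T^2)=o(\Delta^2)$. This proves (7).

At $T=0$ the bound holds for all large times. It excludes a decay $t^{-\alpha}$ for every $\alpha>0$.

## VIII. Conclusions

In the scaling limit, the energy of a randomly excited electron glass decays as $(\ln t)^{-p}$ with

$$p=\frac{2d(d+1)}{d+2}.$$

The exponent is $4/3$, $3$ and $24/5$ in one, two and three dimensions. In a finite sample it crosses over to $2(d+1)$.

If $|dE/dt|$ for such a law is fitted to $t^{-1-\alpha}$, as in Ref. [1], the apparent exponent is $\alpha=(p+1)/\ln t$. For $p=24/5$ it drifts only from $0.25$ at $t=10^{10}$ to $0.15$ at $t=10^{17}$, and it contains no parameter of the model. This suggests why a small and robust exponent was seen numerically. The simulated samples are too small for the comparison to be quantitative.

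Our results do not cover strong interactions or simultaneous hops of several electrons. The sharp exponent is proved when the initial density fluctuates on a large scale. For uncorrelated occupations we expect the same exponent, but we have proved only the bound (7).
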